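\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cut}[2]{\langle #1\mid #2\rangle}
\newcommand{\mt}{\tilde\mu}
\newcommand{\Alt}{\;\mid\;}
\newcommand{\inl}{\mathit{inl}}
\newcommand{\inr}{\mathit{inr}}
\newcommand{\cst}[1]{\lceil #1\rceil}
\newcommand{\If}{\mathsf{if}}
\newcommand{\For}{\mathsf{for}}
\newcommand{\Sweep}{\mathsf{sweep}}
\newcommand{\yes}{\mathit{yes}}
\newcommand{\no}{\mathit{no}}
\newcommand{\tr}[1]{[\![#1]\!]}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Lfoc}{\mathsf{L}_{\mathrm{foc}}}
\newcommand{\Proof}{\noindent{\sc Proof}. }

\title{The identity of classical proofs under observation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We ask when two focalised proofs of classical propositional logic behave alike in every context, the atoms standing for arbitrary finite sets. For intuitionistic proofs this relation is $\beta\eta$-equality, and it is decidable. We show that for classical proofs it is not even recursively enumerable, already for the cut-free proofs of one fixed sequent with one atom and two nested negations. Hence no effective equational theory, and no effective quotient of the focalised syntax, has the separation property for these observers. The key observation is that control hides information: a proof can force its observer to behave as a finite graph, and can then evaluate any first-order sentence on that graph. We transfer the result to call-by-name, where it says that observational equivalence of constant-free $\lambda\mu$-terms over a flat base type is undecidable. We then prove a small model property, which yields an exact dividing line for sequents with a binary test and at most two nested negations.
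\end{abstract}

\section{Introduction}

The synthetic system $\mathsf L$ of Curien and Munch-Maccagnoni \cite{CM} identifies classical proofs that differ only by the order of their reversible rules, and their paper closes by suggesting a version of ludics with first-class axioms. A founding principle of ludics is \emph{separation}: two proofs are equal unless some counter-proof tells them apart \cite{Girard}. One would therefore like to know how much further classical proofs must be quotiented to satisfy this principle. The purpose of this paper is to show that, when atoms stand for data, no effective quotient goes far enough.

Section \ref{sec-sep} recalls what is known about separation, and explains why control makes a difference. Section \ref{sec-obs} defines observational equivalence for focalised proofs.

In Section \ref{sec-fo}, we turn each first-order sentence into a cut-free proof of a fixed propositional sequent. This proof is equivalent to a fixed one exactly when the sentence has no finite model, so that observational equivalence is \emph{$\Pi^0_1$-complete} (Theorem \ref{thm-main}). In Section \ref{sec-cbn}, we obtain the same result for the implicational $\lambda\mu$-calculus (Theorem \ref{thm-cbn}).

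Finally, in Section \ref{sec-tame}, we isolate the ingredient responsible for undecidability, namely an atom that the observer hands out \emph{together with a way of resuming}. We prove decidability for a class of sequents of unbounded depth that excludes it (Theorem \ref{thm-tame}).

\smallskip\noindent
{\em Notation.} We write $t\{V/x\}$ for capture-avoiding substitution and $[n]$ for $\{1,\dots,n\}$. Tuples and tensors associate to the right. A \emph{graph} is a set with one binary relation.

\section{Separation, with and without control}\label{sec-sep}

For intuitionistic proofs, the picture is complete. Two simply typed $\lambda$-terms that are not $\beta\eta$-equal are distinguished in the full type structure over an infinite set (Friedman \cite{Friedman}), and even over a finite set whose size is computable from the terms (Statman \cite{Statman}). Simpson asked whether $\beta\eta$ remains the largest consistent theory when sums are added \cite[Problem 15]{TLCA}. Scherer \cite{Scherer} proved, by focalisation, that $\beta\eta$-equality with sums and the empty type is decidable and coincides with observational equivalence, the atoms being instantiated by finite sets.

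For classical proofs, $\beta\eta$ is known to be too fine. David and Py \cite{DP} exhibited two normal forms of the $\lambda\mu$-calculus that no context separates, and Maurel \cite{Maurel} met the same phenomenon in ludics with repetitions. The cause is simple: an observer that is asked the same question twice gives the same answer twice. One remedy is to strengthen the observers, as in Saurin's $\Lambda\mu$-calculus \cite{Saurin}. The other is to add the missing equations. There was ground for optimism here, because at each \emph{fixed} finite instance of the atoms, observational equivalence with control is decidable \cite{CCF,Padovani}, while without control it is undecidable for finitary PCF \cite{Loader}.

The difficulty that we shall exploit comes from letting the size of the atom vary. Suppose that the observer provides an iterator, which feeds values of type $X$ to a loop body, one after the other. If the body returns a result, the iterator can inspect it, and can adapt its list of values to the body. A classical body need not return. It either asks for the next value or jumps away for good, and in neither case does the iterator learn anything that it can use. In short:
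\begin{center}
{\em under control, all loops run over the same list.}
\end{center}
Nested loops with early exits then compute quantifiers over one and the same finite set, and Trakhtenbrot's theorem applies.\footnote{Evaluating first-order queries by iteration is of course not new: Hillebrand, Kanellakis and Mairson \cite{HKM} did it in the typed $\lambda$-calculus, on suitably encoded databases. Passing a success and a failure continuation is folklore. What matters here is that \emph{every} observer is forced to be a database. Note also that our proofs contain no recursion, in contrast with the recent undecidability of equivalence for recursion schemes \cite{XS}.}

\section{Observing focalised proofs}\label{sec-obs}

We use the focalising system $\Lfoc$ of \cite{CM}, with one atom, a unit, and implicit substitution. We omit the binder $\mu$, since $\cut{\mu\alpha.c}{e}$ can be written $\cut{e^\bullet}{\mt\alpha^\bullet.c}$.
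\begin{center}
\fbox{$\begin{array}{lll}
\mbox{Formulas} && P::= X\Alt 1\Alt P\otimes P\Alt P\oplus P\Alt \neg P\\
\mbox{Commands} && c::=\cut Ve\\
\mbox{Values} && V::= x\Alt ()\Alt (V,V)\Alt \inl(V)\Alt\inr(V)\Alt e^\bullet\\
\mbox{Contexts} && e::=\alpha\Alt\mt x.c\Alt\mt().c\Alt\mt\alpha^\bullet.c\Alt\mt(x_1,x_2).c\\
&& \qquad\Alt\mt[\inl(x_1).c_1|\inr(x_2).c_2]
\end{array}$}
\end{center}
A command is a proof of a sequent $\Gamma\vdash\Delta$, where $\Gamma$ declares variables and $\Delta$ declares covariables. A value produces a formula, a context consumes one, and $\cut Ve$ requires the two formulas to agree. If $e$ consumes $P$, then the \emph{closure} $e^\bullet$ produces $\neg P$. The other typing rules are the expected ones. The reduction rules are
$$\begin{array}{ll}
\cut{V}{\mt x.c}\to c\{V/x\} &\quad \cut{e^\bullet}{\mt\alpha^\bullet.c}\to c\{e/\alpha\}\\
\cut{()}{\mt().c}\to c &\quad \cut{(V_1,V_2)}{\mt(x_1,x_2).c}\to c\{V_1/x_1,V_2/x_2\}
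\end{array}$$
together with the two rules for case analysis. Adding the $\eta$-rules of \cite{CM} gives \emph{$\beta\eta$-equality}.

The \emph{leaves} of $P$ are its occurrences of $X$ and of formulas $\neg Q$ that are not under a negation. The finitely many \emph{patterns} of $P$ are obtained by choosing a summand at each $\oplus$, writing $()$ at each unit, a variable $x$ at each leaf $X$, and $\alpha^\bullet$ (with $\alpha:Q$) at each leaf $\neg Q$. The \emph{record} $\mt\{p\mapsto c_p\}$ is the context with one branch for each pattern, and we write $\mt p.c$ when there is only one. We write $\cst c$ for the closure of a record all of whose branches are $c$, that is, for a closure that ignores its argument. When $\nu:1$ is a covariable, we also write $\nu$ for the command $\cut{()}{\nu}$.

Suppose that $\Gamma$ declares only atoms, which can always be arranged by splitting along patterns. A command is \emph{normal} if it has the form $\cut V\alpha$, where $V$ is a pattern whose atom leaves are filled with variables, and whose other leaves are filled with closures of records with normal branches. These are cut-free synthetic proofs in the sense of \cite{CM}. Under the continuation-passing translation, which reads $\neg P$ as $P\to R$, they are the long normal forms of type $R$. Thus every command is $\beta\eta$-equal to a normal one, which can be computed.

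\medskip
We fix an infinite supply of covariables $\omega:1$, called \emph{exits}. A term is \emph{closed} if its formulas are atom-free and its only free names are exits. Reduction at the root takes a closed command deterministically to some exit, its \emph{outcome}. Outcomes are invariant under $\beta\eta$, as the set-theoretic interpretation of the translation shows. Since reduction commutes with substitution, we also have:

\smallskip\noindent
{\em Replacement.} Let $c$ have outcome $\omega$, and substitute closed contexts $\mt().c_i$ for some exits $\omega_i$. The result has the outcome of $c_i$ if $\omega=\omega_i$, and has outcome $\omega$ if $\omega$ is none of the $\omega_i$.

\smallskip
We write $c\sim c'$ when the closed commands $c,c'$ have the same outcome. For closed contexts, we write $e\sim e'$, and also $e^\bullet\sim e'^\bullet$, when $\cut Ve\sim\cut V{e'}$ for all closed $V$. The following is a version of Milner's context lemma \cite{Milner}.

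\begin{lemma}\label{lem-context}
If $e\sim e'$ and $d$ is closed except for $\alpha$, then $d\{e/\alpha\}\sim d\{e'/\alpha\}$.
\end{lemma}
\Proof We use induction on the length of the root reduction of $d\{e/\alpha\}$, treating the case $d=\cut V\alpha$ last for each length. If $d$ is not of this form, it is an exit or it makes a step, which is the same on both sides. If $d=\cut V\alpha$, the previous case applied to $\cut Ve$ gives $d\{e/\alpha\}\sim\cut{V\{e'/\alpha\}}{e}$, and we conclude by $e\sim e'$. \qed

\medskip
Let $D$ be an atom-free formula. An \emph{observer at $D$} of a sequent is a substitution $\theta$ of closed values and contexts for its variables and covariables, the atom $X$ being replaced by $D$. It \emph{separates} $c$ and $c'$ if $c\theta\not\sim c'\theta$. Let $\bar n=1\oplus\dots\oplus1$ ($n\ge1$ summands), whose closed values are the numerals $a\in[n]$. We define:
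\begin{center}
\fbox{\begin{tabular}{ll}
$c\simeq c'$ &\quad if no observer at any $\bar n$ separates $c$ and $c'$,\\
$c\simeq_\ell c'$ &\quad if no observer at any $\neg\neg\bar n$ separates $c$ and $c'$.
\end{tabular}}
\end{center}
We call these observers \emph{strict} and \emph{lazy}, respectively. They correspond to the call-by-value and call-by-name readings of a base type. By enumerating observers, we see that both relations are $\Pi^0_1$.

\begin{remark}
The relation $\simeq$ is a congruence: apply Lemma \ref{lem-context} to the context that binds all free names of a command. It is the largest consistent congruence that contains $\beta\eta$ and is stable under replacing $X$ by the formulas $\bar n$. Indeed, a congruence of this kind that relates two separable commands relates two distinct exits, and hence, by substitution, any two commands of the same sequent.
\end{remark}

We shall use two published results.

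\smallskip\noindent
{\em Trakhtenbrot's theorem} \cite{Trakh}, in the form proved in \cite{KLW}. Among the first-order sentences with one binary relation symbol and no equality, those having a finite non-empty model form a $\Sigma^0_1$-complete set.

\smallskip\noindent
{\em Padovani's theorem} \cite{Padovani}. Consider the simply typed $\lambda$-calculus with one base type and finitely many constants, all of base type. Call two closed terms equivalent if they yield the same constant on all closed arguments. Then each type has finitely many classes, for which representatives can be computed, and equivalence is decidable.

\begin{corollary}\label{cor-finite}
The relation $\sim$ is decidable. Given an atom-free formula $P$ and a finite set of exits, one can compute a bound on the number of $\sim$-classes of closed contexts of $P$ using only those exits.
\end{corollary}
\Proof Up to $\beta\eta$, a context of $P$ is a tuple of functions into $R$, one for each pattern, whose arguments are again such tuples. After currying, these are simply typed terms over $R$, with the exits as constants. If some closed $V$ separates two contexts, then by renaming exits one finds such a $V$ with at most two exits besides theirs. So Padovani's theorem applies. \qed

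\section{First-order logic inside a propositional sequent}\label{sec-fo}

We work with the sequent
$$\Sigma\;=\;\bigl(\,z:X\;\vdash\;\gamma:\neg(X\otimes\neg1),\;\;\tau:X\otimes X\otimes\neg1\otimes\neg1,\;\;\yes:1,\;\;\no:1\,\bigr).$$
Think of $\gamma$ as an iterator: it receives a loop body, to which it may give a value $x$ and a covariable $\nu$ meaning ``next''. Think of $\tau$ as a binary test, which receives two values and two ways to continue. The value $z$ serves to recognise the end of the list: a loop stops at the first $x$ for which the test on $(z,x)$ succeeds.

Figure \ref{fig-macros} defines the proofs that we need. Each of them is normal, provided that its parameters are. First-order formulas $F$ are built from atoms $E(x,y)$ with $\neg$, $\wedge$ and $\exists$.

\begin{figure}[t]
\caption{From sentences to proofs of $\Sigma$ (bound names are chosen fresh)}\label{fig-macros}
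$$\begin{array}{rcl}
\If(x,y;\,c,d)&=&\cut{(x,y,\cst c,\cst d)}{\tau}\\
\For(x,\nu;\,c;\,d)&=&\cut{(\mt(x,\nu^\bullet).\If(z,x;\,d,c))^\bullet}{\gamma}\qquad(x,\nu\mbox{ not free in }d)\\
\Sweep(d)&=&\For\bigl(x,\nu;\;\For(y,\nu';\,\If(x,y;\nu',\nu');\,\nu);\;d\bigr)\\[6pt]
\tr{E(x,y)}(c,d)&=&\If(x,y;\,c,d)\\
\tr{\neg F}(c,d)&=&\tr F(d,c)\\
\tr{F_1\wedge F_2}(c,d)&=&\tr{F_1}(\tr{F_2}(c,d),d)\\
\tr{\exists x.F}(c,d)&=&\For(x,\nu;\,\tr F(c,\nu);\,d)\\[6pt]
c_F&=&\Sweep(\tr F(\yes,\no))\qquad\qquad c_\bot\;=\;\Sweep(\no)
\end{array}$$
\hrule
\end{figure}

We now fix an observer $\theta$, strict or lazy, at $D=\bar n$ or $D=\neg\neg\bar n$. Until Theorem \ref{thm-main}, all commands are understood after substitution by $\theta$. In the lazy case, a numeral $a\in[n]$ used as a value of $D$ stands for $(\mt\kappa^\bullet.\cut a\kappa)^\bullet$.

\smallskip
The test is easily analysed. For closed values $V,W$, run $\If(V,W;\omega_1,\omega_2)$ with two fresh exits. By replacement, one of three things happens:
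\begin{itemize}
\item the test is \emph{true} at $(V,W)$, that is, $\If(V,W;c,d)\sim c$ for all closed $c,d$;
\item it is \emph{false}, that is, $\If(V,W;c,d)\sim d$ for all closed $c,d$;
\item it is \emph{broken}, that is, the outcome does not depend on $c,d$.
\end{itemize}

We turn to the iterator. A \emph{body} is a command $b$ that is closed except for $x:D$ and $\nu:1$. For closed $V$ and $c$, and for a list $L=a_1\cdots a_s$ of numerals, we set
$$b[V,c]=b\{V/x,\mt().c/\nu\},\qquad b[L,c]=b[a_1,b[a_2,\dots b[a_s,c]\dots]].$$
By replacement again, either $b[L,c]\sim c$ for all $c$, in which case we say that $b$ \emph{passes} $L$, or the outcome of $b[L,c]$ does not depend on $c$. In the lazy case, $b$ is called \emph{demanding} if $b[\cst c,d]\sim c$ for all closed $c,d$. In the strict case, we regard every body as demanding.

\begin{lemma}\label{lem-list}
There are a list $L$ of numerals and an exit $\omega$ such that, for every demanding body $b$,
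$$\cut{(\mt(x,\nu^\bullet).b)^\bullet}{\gamma}\;\sim\;b[L,\omega].$$
\end{lemma}
\Proof We may assume that $\theta(\gamma)=\mt\varphi^\bullet.c_0$, with $c_0$ normal and $\varphi:D\otimes\neg1$.

In the strict case, a normal command whose free names are $\varphi$ and exits is either an exit or $\cut{(a,\cst{c'})}{\varphi}$, with $c'$ of the same kind. So $c_0$ is literally a list followed by an exit.

In the lazy case, the subcommands of $c_0$ may also contain free covariables $\kappa:\bar n$. They have one of the forms
$$\omega,\qquad\cut a\kappa,\qquad\cut{((\mt\kappa^\bullet.c_1)^\bullet,\cst{c_2})}{\varphi}.$$
Call the first two forms \emph{heads}. We show by induction that each subcommand $c$ has a list $L$ and a head $h$ with the following property. Let $b$ be demanding, and let $\sigma$ substitute $\mt(x,\nu^\bullet).b$ for $\varphi$ and closed contexts for the free $\kappa$'s. Then $c\sigma\sim b[L,h\sigma]$.

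For a head we take the empty list. For the third form, let $(L_1,h_1)$ and $(L_2,h_2)$ be given by induction for $c_1$ and $c_2$. Put $W=(\mt\kappa^\bullet.c_1\sigma)^\bullet$, so that $c\sigma\sim b[W,c_2\sigma]$. We use Lemma \ref{lem-context} to replace $W$ by an equivalent value.

\smallskip\noindent
-- If $h_1$ does not mention $\kappa$, then $W\sim\cst{b[L_1,h_1\sigma]}$. As $b$ is demanding, $c\sigma\sim b[L_1,h_1\sigma]$. We take $(L_1,h_1)$.

\smallskip\noindent
-- If $h_1=\cut a\kappa$, we take $(L_1aL_2,\,h_2)$. If $b$ passes $L_1$, then $W\sim a$, so
$$c\sigma\sim b[a,b[L_2,h_2\sigma]]\sim b[L_1aL_2,h_2\sigma].$$
Otherwise $b[L_1,-]$ has a fixed outcome $\omega'$. Then $W\sim\cst{\omega'}$, and both $c\sigma$ and $b[L_1aL_2,h_2\sigma]$ have outcome $\omega'$.

\smallskip
The list and the head do not depend on $b$. Since $c_0$ has no free $\kappa$, its head is an exit. \qed

\medskip
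An observer may have a list with no end marker, or a test that breaks. The role of $\Sweep$ is to bring these accidents to light before any sentence is evaluated.

\begin{proposition}\label{prop-graph}
One of the following holds.
\begin{enumerate}
\item[(a)] The outcome of $\Sweep(d)$ does not depend on the closed command $d$.
\item[(b)] There is a list $K$ of numerals, with set of entries $U$ (possibly empty), such that the test is not broken on $U\times U$, and such that, for all bodies $c$ and closed $d$,
$$\For(x,\nu;c;d)\sim c[K,d]\qquad\mbox{and}\qquad\Sweep(d)\sim d.$$
\end{enumerate}
\end{proposition}
\Proof We first deal with a degenerate lazy case. Consider the normal form of $\If(z,\beta^\bullet;\omega_1,\omega_2)$, where $\beta:\neg\bar n$ and the exits $\omega_1,\omega_2$ are fresh. It is either of the form $\cut V\beta$ or an exit.

Suppose that it is an exit, so that the test on $(z,x)$ ignores $x$. If this exit is not $\omega_1$, then $d$ plays no role in $\For(x,\nu;c;d)$, and (a) holds. If it is $\omega_1$, then the closure passed to $\gamma$ is equivalent to $\cst d$. The command $c_0$ of the previous proof is an exit or a call to $\varphi$. In the first case (a) holds, and in the second case (b) holds with $K$ empty.

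Suppose that the normal form is $\cut V\beta$. Substituting a context that ignores its argument for $\beta$ shows that every body $\If(z,x;d,c)$ is demanding. In the strict case this holds by convention. So in all remaining cases Lemma \ref{lem-list} applies to these bodies, with a single list $L$.

Let $K$ be the longest prefix of $L$ such that the test is false at $(z,a)$ for all its entries $a$. Suppose that $K=L$, or that the test is broken at $(z,a')$ for the next entry $a'$. Then $\For(x,\nu;c;d)\sim c[K,\omega']$ for an exit $\omega'$ independent of $d$, and (a) holds. Otherwise the test is true at $(z,a')$, and $\For(x,\nu;c;d)\sim c[K,d]$.

Applying this equation to both loops, we see that $\Sweep(d)$ performs the test on all pairs of entries of $K$, in lexicographic order. If one of these tests is broken, the first such test determines the outcome, and (a) holds. If none is, then $\Sweep(d)\sim d$. \qed

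\medskip
In case (b), the \emph{graph of the observer} is the set $U$ with the relation $E$ formed by the pairs at which the test is true.

\begin{lemma}\label{lem-eval}
In case (b), let the free variables of $F$ be replaced by elements of $U$, and let $c,d$ be closed. Then $\tr F(c,d)\sim c$ if $F$ holds in $(U,E)$, and $\tr F(c,d)\sim d$ otherwise.
\end{lemma}
\Proof By induction on $F$. The atomic case is the definition of $E$, and the cases of $\neg$ and $\wedge$ are immediate. For $\exists x.F$, let $b=\tr F(c,\nu)$. By induction, for $a\in U$ and closed $r$, we have $b[a,r]\sim c$ if $F$ holds at $a$, and $b[a,r]\sim r$ otherwise. Hence $b[K,d]\sim c$ if some entry of $K$ is a witness, and $b[K,d]\sim d$ otherwise. We conclude by Proposition \ref{prop-graph}. \qed

\begin{theorem}\label{thm-main}
Let $F$ be a sentence that is false in the empty graph. The following are equivalent:
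\begin{center}
$F$ has no finite model,\qquad $c_F\simeq c_\bot$,\qquad $c_F\simeq_\ell c_\bot$.
\end{center}
Consequently, $\simeq$ and $\simeq_\ell$ are $\Pi^0_1$-complete on the normal proofs of $\Sigma$, even when one of the two proofs is fixed to be $c_\bot$.
\end{theorem}
\Proof Suppose that $F$ has no finite model, and take any strict or lazy observer. In case (a), $c_F$ and $c_\bot$ have the same outcome. In case (b), $F$ is false in the graph of the observer, so $c_F\sim\tr F(\yes,\no)\sim\no\sim c_\bot$.

Conversely, let $([m],E)$ be a model of $F$, and take $n=m+2$. Interpret $z$ by $m+1$, and $\yes,\no$ by distinct exits. Let $\gamma$ run through the list $1,\dots,m,m+2$ and then exit. Let $\tau$ be true on $E$ and at $(m+1,m+2)$, and false elsewhere; in the lazy case it first evaluates its two arguments. This observer is in case (b), with graph $([m],E)$. So $c_F\sim\yes$ while $c_\bot\sim\no$.

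Any sentence can be made false in the empty graph, without changing its other models, by conjunction with $\exists x.\neg(E(x,x)\wedge\neg E(x,x))$. Trakhtenbrot's theorem now gives the last claim. \qed

\begin{corollary}\label{cor-nogo}
For each of $\simeq$ and $\simeq_\ell$, already on the proofs of $\Sigma$:
\begin{enumerate}
\item no recursively enumerable equational theory is sound and complete;
\item no computable translation into a syntax with decidable equality identifies exactly the equivalent proofs;
\item no computable function of two inequivalent proofs bounds the least $n$ at which they can be separated.
\end{enumerate}
\end{corollary}
\Proof The first two would make the relation recursively enumerable. The third would make it decidable, since separability at a given $n$ is decidable by Corollary \ref{cor-finite}. \qed

\begin{example}
Let $F$ say that $E$ is a strict order on a non-empty set, with no maximal element. Then $c_F\simeq c_\bot$, although $F$ is consistent. This equation between two finite propositional proofs holds because every finite order has a maximal element. Each principle of finite model theory gives an equation in the same way.
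\end{example}

\section{Call-by-name}\label{sec-cbn}

The proofs of $\Sigma$ use conjunction and the unit, but these are only a convenience. We now consider Parigot's $\lambda\mu$-calculus \cite{Parigot}, with implication as its only connective and one base type $\iota$. Its terms are observed by program contexts that may use constants $1,\dots,n$ of type $\iota$ and a case construct on them, for any $n$. Two terms are \emph{observationally equivalent} if all such programs yield the same constant with either term.

Evaluation is described by the call-by-name translation of \cite{LRS}, which in $\Lfoc$ turns terms into contexts \cite{CM}. Variables become covariables, and conversely:
$$\begin{array}{ll}
\overline\iota=\neg\bar n &\qquad \overline{A\to B}=\neg\overline A\otimes\overline B\\
\overline{\lambda x.M}=\mt(x^\bullet,k).\cut{k}{\overline M} &\qquad \overline{MN}=\mt k.\cut{(\overline N^\bullet,k)}{\overline M}\\
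\overline{\mu\delta.c}=\mt\delta.\overline c &\qquad \overline{[\delta]M}=\cut{\delta}{\overline M}\\
\overline a=\mt\kappa^\bullet.\cut a\kappa &\qquad \overline{\mathsf{case}\;M\,N_1\cdots N_n}=\mt k.\cut{(\mt\{a\mapsto\cut k{\overline{N_a}}\})^\bullet}{\overline M}
\end{array}$$
A program $M:\iota$ yields $a$ when $\cut{(\mt\{a\mapsto\omega_a\})^\bullet}{\overline M}$ has outcome $\omega_a$. Note that an argument of type $\iota$ becomes a value of $\neg\neg\bar n$. This is why we treated lazy observers.

\begin{theorem}\label{thm-cbn}
Observational equivalence is $\Pi^0_1$-complete for the closed, constant-free $\lambda\mu$-terms of type
$$A=((\iota\to\iota\to\iota)\to\iota)\to(\iota\to\iota\to\iota\to\iota\to\iota)\to\iota\to\iota\to\iota\to\iota.$$
\end{theorem}
\Proof We reread Figure \ref{fig-macros} with commands of the form $[\delta]M$, for a fixed continuation variable $\delta$. Now $\cst c$ means $\mu\delta'.c$ with $\delta'$ fresh. The names $x,z,\nu,\yes,\no$ are variables of type $\iota$, and the command $\nu$ is $[\delta]\nu$ (similarly for $\yes$ and $\no$). The two basic definitions become
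$$\If(x,y;c,d)=[\delta]\,t\,x\,y\,\cst c\,\cst d,\qquad \For(x,\nu;c;d)=[\delta]\,g\,(\lambda x\nu.\cst{\If(z,x;d,c)}).$$
Let $M_F$ and $M_\bot$ be obtained from the resulting versions of $c_F$ and $c_\bot$ by prefixing $\lambda g\,t\,z\,\yes\,\no.\,\mu\delta$.

A closed value of $\overline A$ has the form $V=(g^\bullet,t^\bullet,e_z^\bullet,e_{\yes}^\bullet,e_{\no}^\bullet,\delta)$, where we reuse $g,t,\delta$ as names for closed terms. It determines a lazy observer $\theta$ of $\Sigma$:
$$\begin{array}{l}
\theta(\gamma)=\mt\varphi^\bullet.\bigl\langle\bigl((\mt(x,u^\bullet,k).\cut{(x,\cst{\cut\delta u})}{\varphi})^\bullet,\delta\bigr)\bigm| g\bigr\rangle\\
\theta(\tau)=\mt(x,y,\alpha^\bullet,\beta^\bullet).\cut{(x,y,\cst\alpha,\cst\beta,\delta)}{t}\\
\theta(z)=e_z^\bullet\qquad\theta(\yes)=\mt().\cut\delta{e_{\yes}}\qquad\theta(\no)=\mt().\cut\delta{e_{\no}}
\end{array}$$
With this $\theta$, the $\Lfoc$ versions of $\If$ and $\For$ reduce to the translations of their $\lambda\mu$ versions, each covariable $\nu$ being replaced by $\mt().\cut\delta\nu$. By induction on the construction, $\cut V{\overline{M_F}}$ and $c_F\theta$ are therefore $\beta\eta$-equal, and likewise for $\bot$.

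Let $F$ be as in Theorem \ref{thm-main}. If it has no finite model, we get $\overline{M_F}\sim\overline{M_\bot}$ for every $n$. By Lemma \ref{lem-context}, no program context separates the two terms.

If $([m],E)$ is a model, take $n=m+2$ and apply both terms to the following arguments: the iterator $\lambda f.f\,1\,(\cdots(f\,m\,(f\,(m+2)\,1))\cdots)$; the test of Theorem \ref{thm-main}, written with $\mathsf{case}$; and the constants $m+1$, $1$, $2$. The associated observer is in case (b) with graph $([m],E)$, so the results are $1$ and $2$. Membership in $\Pi^0_1$ follows by enumerating program contexts. \qed

\begin{remark}
Nothing changes if contexts may use all natural numbers and recursion, as in PCF with control. Suppose that $C[M]$ yields $a$ and that $C[M']$ does not. The first run unfolds recursion finitely often and meets finitely many numerals. Truncate recursion and arithmetic in $C$ beyond these bounds, making them abort the program with a reserved constant. The truncated context is finitary. It still yields $a$ with $M$, and with $M'$ it either aborts or reproduces the run of $C[M']$. So it separates the two terms. Hence the equational theory that any fully abstract model of PCF with control induces on pure $\lambda\mu$-terms is not recursively enumerable.
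\end{remark}

\section{A decidable fragment}\label{sec-tame}

The loops of Section \ref{sec-fo} come from the pattern $(x,\nu^\bullet)$, in which the observer hands out an atom and keeps a way to regain control. We now show that, for strict observers, decidability returns when atoms are only handed out as final answers. In this section, sequents have only atoms on the left.

Call a formula \emph{mute} if $X$ occurs in it only under an even number of negations. A pattern is \emph{silent} if it has no variable and the formulas of its covariables are mute. It is \emph{final} if it has a variable and no covariable. A formula $P$ is \emph{tame} if, for each leaf $\neg Q$ of $P$, every pattern of $Q$ is silent or final. A sequent is tame if all its formulas on the right are.

If $P$ is mute, then all these patterns are silent. Consequently, in a normal proof of a tame sequent, all bound covariables have mute formulas. Tame formulas can be of any depth, and include all formulas without nested negations.

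\begin{theorem}\label{thm-tame}
From two proofs $c,c'$ of a tame sequent, one can compute $N$ such that, if $c\not\simeq c'$, then some observer at $\bar n$ with $n\le N$ separates them. Hence $\simeq$ is decidable on tame sequents.
\end{theorem}

The plan is to cut a separating observer down to the numerals that the proofs can ever hold. For each non-empty $S\subseteq[n]$, let $i:S\to[n]$ be the inclusion, and fix $\pi:[n]\to S$ which is the identity on $S$. We regard $S$ as a sum of units. By induction on $P$, these maps extend to definable coercions $i_P$ from $P\{S/X\}$ to $P\{\bar n/X\}$, and $\pi_P$ in the other direction. The coercion $i_P$ keeps the pattern of a value, applies $i$ at its atom leaves, and replaces a closure $e^\bullet$ at a leaf $\neg Q$ by $(e\circ\pi_Q)^\bullet$. Here $e\circ\pi_Q$ is the context that applies $\pi_Q$ and then proceeds as $e$. The definition of $\pi_P$ is symmetric.

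If $\rho$ is a closed substitution at $\bar n$, its \emph{restriction} $\rho\res S$ sends a variable $x$ to $\pi(\rho(x))$, and a covariable $\alpha:P$ to $\rho(\alpha)\circ i_P$. Consider a normal command $d=\cut V\alpha$, and let $d_j$ range over all the branches of all the closures in $V$. Then $d\rho$ is a call to $\rho(\alpha)$, whose $j$-th branch runs $d_j(\rho,w)$ on arguments $w$. Unfolding the coercions gives:
\begin{quote}
$(*)$\quad If $\rho$ sends all variables into $S$, then $d(\rho\res S)$ is $\beta\eta$-equal to the same call to $\rho(\alpha)$, except that the $j$-th branch runs $d_j((\rho,w)\res S)$.
\end{quote}

Fix an observer $\theta$ at $\bar n$ of a tame sequent, and let $d$ be a subcommand of a normal proof of this sequent. The covariables bound above $d$ are called \emph{local}. An \emph{$S$-environment} for $d$ is a substitution $\rho$ that agrees with $\theta$ on the covariables of the sequent, sends all variables in scope into $S$, and sends local covariables to arbitrary closed contexts.

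\begin{lemma}\label{lem-small}
For each non-empty $S\subseteq[n]$ there is $S_d\supseteq S$ such that $d\rho\sim d(\rho\res S')$ for all $S$-environments $\rho$ and all $S'\supseteq S_d$. The size of $S_d$ is bounded by a computable function of $|S|$ and of $d$ with its typing, which does not depend on $n$ or $\theta$.
\end{lemma}
\Proof By induction on $d=\cut V\alpha$. Let $T$ be the union of $S$ and of the sets $S_{d_j}$ for the silent branches $j$. Silent patterns bind no variable. So for such a branch, by induction,
\begin{equation}\label{eq-silent}
d_j(\rho,w)\sim d_j((\rho,w)\res S')\qquad\mbox{for all closed $w$ and all }S'\supseteq T.
\end{equation}
If all branches are silent, which is the case when $\alpha$ is local, we take $S_d=T$ and conclude by $(*)$ and Lemma \ref{lem-context}. So assume that $\rho(\alpha)=\theta(\alpha)$. We proceed in three steps.

\smallskip\noindent
1) {\it Answers.} Let $d^\circ_\rho$ be the call $d\rho$ in which each final branch $j$, on numerals $\vec a$, jumps to a fresh exit $\omega_{j,\vec a}$. If the outcome of $d^\circ_\rho$ is $\omega_{j,\vec a}$, we say that $\rho$ has \emph{answer} $(j,\vec a)$. Otherwise $\rho$ has no answer.

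\smallskip\noindent
2) {\it There are few answers.} Rename all exits occurring in the values of the local covariables to a single exit $\omega_0$, distinct from the fresh ones. By replacement, this does not change the answer, so it suffices to count the answers of such environments. By (\ref{eq-silent}) with $S'=T$ and Lemma \ref{lem-context}, we may replace the silent branches of $d^\circ_\rho$ by their restrictions to $T$. The resulting command depends on $\rho$ only through the values of the variables and the restrictions to $T$ of the local covariables. By Lemma \ref{lem-context} again, only the $\sim$-classes of these restrictions matter.

These restrictions are closed contexts of formulas $P\{T/X\}$, with the single exit $\omega_0$. By Corollary \ref{cor-finite}, the number of their classes is computably bounded in terms of $|T|$. The variables range over $S$. So the number of answers, over all $S$-environments, is computably bounded. Let $T'$ consist of $S$ and of the numerals occurring in these answers. We let $S_d$ be the union of $T$, of $T'$, and of the sets $T'_{d_j}$ given by induction for the final branches.

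\smallskip\noindent
3) {\it Comparison.} Let $S'\supseteq S_d$. Up to $\beta\eta$, the command $d\rho$ is obtained from $d^\circ_\rho$ by replacing each $\omega_{j,\vec a}$ with $d_j(\rho,\vec a)$. By $(*)$, (\ref{eq-silent}) and Lemma \ref{lem-context}, the command $d(\rho\res S')$ is equivalent to the one obtained by replacing $\omega_{j,\vec a}$ with $d_j((\rho,\vec a)\res S')$ instead.

If $\rho$ has no answer, both commands have the outcome of $d^\circ_\rho$. If it has answer $(j,\vec a)$, their outcomes are those of $d_j(\rho,\vec a)$ and $d_j((\rho,\vec a)\res S')$. These agree by induction, since $(\rho,\vec a)$ is a $T'$-environment for $d_j$ and $S'\supseteq T'_{d_j}$. \qed

\medskip\noindent
{\sc Proof of Theorem \ref{thm-tame}}. Put $c,c'$ in normal form, and let $\theta$ separate them. Let $S$ consist of $1$ and of the numerals that $\theta$ gives to the variables of the sequent, and let $S'=S_c\cup S_{c'}$. By Lemma \ref{lem-small}, $\theta\res S'$ separates $c$ and $c'$, and $|S'|$ is computably bounded. Separability at each size below the bound is decidable by Corollary \ref{cor-finite}. \qed

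\medskip
With at most two nested negations, and in the presence of a binary test, our two results leave no gap.

\begin{corollary}\label{cor-dichotomy}
Consider a sequent that contains the declarations of $z,\tau,\yes,\no$ from $\Sigma$, and whose formulas have at most two nested negations. If some formula on the right has a leaf $\neg Q$ such that a pattern of $Q$ contains both a variable and a covariable, then $\simeq$ is $\Pi^0_1$-complete on its proofs. Otherwise $\simeq$ is decidable on its proofs.
\end{corollary}
\Proof In the second case the sequent is tame: the covariables in the patterns of each $Q$ have negation-free formulas, which are mute.

In the first case, let $\alpha:P$ be the declaration concerned, and let the pattern $q$ of $Q$ contain $x$ and $\beta^\bullet$. Every formula has a default value, built from $z$ and $\cst\no$. Let $W$ be a default value for the formula of $\beta$. We define a context $e=\mt\varphi^\bullet.\cut V\alpha$ of formula $\neg(X\otimes\neg1)$. The value $V$ follows a pattern of $P$ through the leaf $\neg Q$, and has default values at its other leaves. At $\neg Q$ it has the closure whose branch $q$ is $\cut{(x,\cst{\cut W\beta})}{\varphi}$, and whose other branches are $\no$.

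Compare $c_F\{e/\gamma\}$ with $c_\bot\{e/\gamma\}$. Every observer $\theta$ of our sequent induces an observer of $\Sigma$, with $e\theta$ for $\gamma$. So the two proofs are equivalent if $F$ has no finite model. Conversely, every list $a_1\cdots a_s$ is realised by some $e\theta$. Indeed, let $\theta(\alpha)$ call the closure at $\neg Q$ with the pattern $q$, with $a_1$ for all variables, and with covariables that ignore their argument and go on in the same way with $a_2$, and so on, ending with an exit. So the two proofs are separated if $F$ has a finite model. \qed

\section{Conclusion}

Focalisation gives classical proofs a confluent cut elimination and a decidable $\beta\eta$-equality. In the intuitionistic case, $\beta\eta$ is also the observational identity of proofs. In the classical case the latter contains the whole theory of finite graphs. A version of ludics with first-class axioms, in which atoms are data and proofs may repeat a call, must therefore give up one of three things: separation, an effective equality of finite designs, or the restriction to purely classical counter-proofs.

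Two questions are not settled here. First, Corollary \ref{cor-dichotomy} does not classify the sequents in which the observer supplies atoms under three or more negations, nor those without a binary test. Second, and more importantly, we have let atoms range over strict or lazy data, and not over arbitrary formulas. If a value of type $X$ may be any closure, the test can use it to jump back into the iterator that produced it, and the proof of Lemma \ref{lem-list} no longer applies. We do not know whether the corresponding equivalence, which is the largest consistent theory stable under all substitutions of formulas, is decidable.

\begin{thebibliography}{99}
\bibitem{TLCA} TLCA list of open problems, \texttt{tlca.di.unito.it/opltlca}.
\end{thebibliography}

\end{document}
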